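\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\bS}[1]{\boldsymbol{\Sigma}^1_{#1}}
\newcommand{\bP}[1]{\boldsymbol{\Pi}^1_{#1}}
\newcommand{\bD}[1]{\boldsymbol{\Delta}^1_{#1}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\lab}{\operatorname{lab}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\Col}{\operatorname{Col}}

\title{Forcing All True $\bS{n}$-Sets to Be Complete\\ and Borel Isomorphic}
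\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $n\ge 3$ we construct a ccc extension of $L$ in which every $\bS{n}$-set is either $\bD{n}$ or $\bS{n}$-complete, and in which any two sets of the second kind are Borel isomorphic. One extension works for all odd $n \ge 3$, another for all even $n\ge 4$. So these statements have no large cardinal strength, although for $n=1$ each is equivalent to the existence of sharps for all reals.
\end{abstract}

\section{Introduction}

Continuous reducibility, first studied systematically by W. Wadge, is the standard tool for determining the exact complexity of a set of reals (see \cite{AL}). A function $f$ \emph{reduces} $B$ to $A$ if $B=f^{-1}(A)$. A $\bS{n}$-set $A\subseteq\omega^\omega$ is \emph{complete} if every $\bS{n}$-subset of $\omega^\omega$ is reduced to $A$ by a continuous function, and it is a \emph{true} $\bS{n}$-set if it is not $\bP{n}$. Complete sets are true, and one can ask for the converse.

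\begin{definition}
The $\bS{n}$-dichotomy is the statement that every true $\bS{n}$-set is complete.
\end{definition}

A closely related problem is to classify projective sets up to Borel isomorphism.

\begin{definition}
The $\bS{n}$-isomorphism property is the statement that for any two true $\bS{n}$-sets $A$ and $B$ some Borel automorphism of $\omega^\omega$ maps $A$ onto $B$.
\end{definition}

Under projective determinacy both statements hold for every $n$, the first by Wadge's lemma and the second by a theorem of J. Steel \cite{Steel}. In $L$ both fail. For the isomorphism property and $n=1$ this goes back to A. Maitra and C. Ryll-Nardzewski \cite{MR}. For $n\ge2$, cutting a true $\bS{n}$-set in two with a $\Delta^1_2$ Bernstein set yields a true $\bS{n}$-set without perfect subsets. At the first level the strength of the two statements is known exactly. By L. Harrington's theorem \cite{Harrington}, together with \cite{Steel}, each of them is equivalent to analytic determinacy, and hence to the existence of $x^\#$ for every real $x$. At the second level, G. Hjorth \cite{Hjorth} used core model theory to derive $\bP{2}$-determinacy from the Wadge comparability of all $\bP{2}$-sets.

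This leaves the question whether Harrington's theorem has an analogue higher up. Does the $\bS{n}$-dichotomy, or the $\bS{n}$-isomorphism property, imply $\bP{n}$-determinacy, or at least the consistency of some large cardinal? As far as we know, both statements have so far been obtained only from determinacy hypotheses. We show that the answer is negative for every $n\ge3$.

\begin{theorem*}
Let $I\in L$ be a set of integers $\ge 3$, no two of which are consecutive. There is a ccc generic extension of $L$ in which the following holds for every $n\in I$. If $A$ is a true $\bS{n}$-set, then every $\bS{n}$-set is reduced to $A$ by a continuous injection. Consequently the $\bS{n}$-dichotomy and the $\bS{n}$-isomorphism property hold there for all $n\in I$.
\end{theorem*}

In particular $I$ can be any singleton, or the set of all odd $n\ge 3$. The theorem makes no assertion about the Wadge degrees inside $\bD{n}$. By Harrington's theorem, Wadge's lemma fails in our model already for analytic sets.

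The proof uses several techniques from the literature. From S. Hoffelner's \cite{H1} we take the device of confining all future forcing to a class of allowable extensions which is closed under products, and of coding a real once no allowable extension can change its membership in a given set. Our coding predicates above the third level, and the relations ``guarantees'' and ``excludes'' with their truth lemma, are versions of the higher coding predicates and the certified witnesses of \cite{H2}. These two papers force reduction, separation and uniformization properties. The charts of Section \ref{sec:charts} are a quantitative variant of sweetness, due to S. Shelah \cite{Shelah} and, in topological form, to J. Stern \cite{Stern}. Slaloms of rapidly growing width are kept independent of each other as in \cite{GS,KO}. We also use R. Solovay's analysis of the collapse \cite{Solovay}. Analysing a universe over each member of a perfect set of generics is an idea used by P. Schlicht \cite{Schlicht}, and switching between two configurations which look alike at low complexity is familiar from the work of C. Ash and J. Knight \cite{AK}.

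Two ingredients are new. The first is a $\Sigma^1_3$-coding which produces no unwanted codes when models are amalgamated over an arbitrary common submodel, or when a perfect set of copies of a model is added. The second is an alternative for a given $\bS{n}$-set: either its complement can be coded, or the obstruction to such a coding can be copied along a perfect set and turned into a continuous reduction.

\section{Preliminaries}

\subsection{The surrounding universe}

Throughout, $V$ is a generic extension of $L$ by $\Col(\omega,\omega_2^L)$. It serves only as a place in which to compare smaller extensions of $L$. The symbols $\omega_1$ and $\aleph_1$ always refer to $L$, and $\Omega$ is the compact space $2^{\omega_1}$.

A \emph{model} is a class $L[G]$, where $G\in V$ is $L$-generic for a complete Boolean algebra which in $L$ is ccc and has size at most $\aleph_1$. Every model satisfies $\GCH$, has the cardinals of $L$, and is of the form $L[a]$ with $a\in\Omega$. When a model $N$ is an entry of a tuple, we represent it by the set $N\cap\Omega$. If a forcing has size at most $\aleph_1$ in $N$, then each of its conditions belongs to an $N$-generic filter in $V$. We use the following standard facts, see \cite[Chapters 15 and 26]{Jech} and \cite{Grigorieff}.

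\begin{fact}\label{fact}
\begin{enumerate}
\item Let $N\subseteq L[G]$ be models, with $G$ generic for $\BB$. Then $N=L[G_0]$, where $G_0=G\cap\BB_0$ for a complete subalgebra $\BB_0\in L$. The suborder
\[\BB/G_0=\{p\in\BB : \forall b\in G_0\ (p\wedge b\neq0)\}\]
is ccc in $N$, and $G$ is $N$-generic for it. Every $N$-generic filter on $\BB/G_0$ is an $L$-generic ultrafilter on $\BB$ extending $G_0$.
\item If $G,G'$ are $N$-generic for complete Boolean algebras $\BB,\BB'$ of $N$ and $N[G]=N[G']$, then there are $b\in G$, $b'\in G'$ and an isomorphism $\BB\res b\to\BB'\res b'$ in $N$ which carries $G$ to $G'$.
\item $V$ is a $\Col(\omega,\omega_2^L)$-generic extension of every model.
\end{enumerate}
\end{fact}

By (3) and the homogeneity of the collapse, the truth in $V$ of a formula with parameters from a model $N$ is uniformly definable in $N$. This gives the following principle, which we call \emph{transfer}. Let $\PP$ be ccc and of size at most $\aleph_1$ in $N$, let $G$ be $N$-generic for $\PP$, and suppose that $V\models\chi(\dot a^G)$. Then there is $p\in G$ such that $V\models\chi(\dot a^{G'})$ for every $N$-generic $G'\in V$ containing $p$.

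A set is \emph{$N$-definable} if it is ordinal definable in $V$ from an element of $N$. Such a set is the $\xi$-th set which is ordinal definable from $a$, for some $\xi$ and some $a\in N\cap\Omega$, so it has the code $(\xi,a)\in N$. Through these codes we use $N$-definable sets as parameters from $N$, give them names, and apply transfer to them.

Models $N_1,N_2\supseteq N$ are \emph{independent over $N$} if $N_1=N[G_1]$ and $N_2=N[G_2]$ for mutually $N$-generic filters $G_1,G_2$. By (2), the mutual genericity does not depend on the choice of the filters. We then write $N_1\vee N_2$ for $N[G_1\times G_2]$.

A closed subset of $\omega^\omega$, $2^\omega$, $\Omega$, or of a finite product of these, is \emph{coded in $N$} if its complement is the union of a family in $N$ of basic open sets. \emph{Coded sets are always evaluated in $V$.} If a compact set is coded in $N$, then so are its projections, and it has a point in $N$ unless it is empty. This is because the existence of a finite subcover is absolute. An element of $\omega^\omega$ is \emph{$N$-bounded} if it lies in a compact set coded in $N$, or equivalently if it is pointwise below a function in $N$.

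\subsection{Charts and the coding forcing}\label{sec:charts}

Fix a recursive enumeration $(s_i: i\in\omega)$ of $\omega^{<\omega}$ without repetitions. For $u\in\omega^{<\omega}$ and $t\in\omega^\omega$ put
\[ [u]=\{x\in\omega^\omega: u\subseteq x\},\qquad I_u=\{i: u\subseteq s_i\},\qquad D_t=\{i: s_i\subseteq t\}.\]
If $t\in[u]$ then $D_t$ is almost contained in $I_u$, and otherwise $D_t\cap I_u=\emptyset$. Define integers recursively by
\[ m_i=2^{1+\sum_{j<i}b_j},\qquad h_i=m_i^{\,i},\qquad b_i=2^{i+1}h_i^2 .\]
Note that $\sum_{j<i}(h_j+1)\le m_i$. A \emph{slalom} is a sequence $S$ with $S(i)\subseteq b_i$ and $|S(i)|\le h_i$ for all $i$. There are at most $m_i$ possibilities for $S\res i$. Our coding predicate is
\[\Code(t)\ \equiv\ \exists \text{ slalom } S\ \ \forall a\in L\cap\prod_i b_i\ \ \forall^\infty i\in D_t\ \ (a(i)\in S(i)),\]
where $\forall^\infty$ means ``for all but finitely many''. Since ``$a\in L$'' is $\Sigma^1_2$, this is a $\Sigma^1_3$-formula. The next definition keeps track of the reals which a forcing may code.

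\begin{definition}
Work in $L$ and let $\BB$ be a complete Boolean algebra. A chart in $\BB$ consists of a family $(p_\xi:\xi\in X)$ of elements of $\BB$, equivalence relations $E_i$ on $X$ for $i\in\omega$, and a name $\dot K$ for a compact subset of $\omega^\omega$, with the following properties.
\begin{enumerate}
\item There is $e\in\omega$ such that each $E_i$ has at most $m_i^e$ classes.
\item Call $(A_i: i\in\omega)$ a test at $\xi$ if each $A_i$ is a subset of the $E_i$-class of $\xi$ of size at most $h_i+1$. For every $\xi\in X$, every test at $\xi$ and every $u \in \omega^{<\omega}$,
\[p_\xi\Vdash\ \dot K\cap[u]=\emptyset\ \rightarrow\ \forall^\infty i\in I_u\ \forall\eta\in A_i\ (p_\eta\in\dot G).\]
\end{enumerate}
An atlas is a countable set of charts whose nonzero elements $p_\xi$, taken together, are dense in $\BB$.
\end{definition}

The image of a chart under a complete homomorphism is a chart. So is the \emph{meet} of two charts, which consists of the elements $p_\xi\wedge p'_{\xi'}$, the product equivalence relations and $\dot K\cup\dot K'$. Indeed a test at $(\xi,\xi')$ projects to tests at $\xi$ and at $\xi'$.

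\begin{lemma}
An algebra with an atlas is ccc in $L$.
\end{lemma}
\begin{proof}
Otherwise a single chart contains an uncountable antichain $(p_\xi:\xi\in Y)$ of nonzero elements. Only countably many $\xi\in Y$ are, for some $i$, the only member of $Y$ in their $E_i$-class. Take any other $\xi\in Y$, and choose $\eta_i\in Y\setminus\{\xi\}$ with $\eta_i\mathrel{E_i}\xi$. A compact set misses some $[u]$. So the test $A_i=\{\eta_i\}$ shows that $p_\xi$ forces some $p_{\eta_i}$ into $\dot G$, which is impossible.
\end{proof}

\begin{definition}
Let $M\subseteq\omega^\omega$. We say that $N$ is $M$-tame if $N=L[G]$, where $G\in V$ is $L$-generic for an algebra which has in $L$ a dense subset of size at most $\aleph_1$ and an atlas, and $\dot K^G\subseteq M$ for every chart of this atlas.
\end{definition}

By the last lemma and $\GCH$ in $L$, such an $N$ is a model.

\begin{lemma}\label{nocodes}
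If $N$ is $M$-tame, $t\in N$ and $N\models\Code(t)$, then $t\in M$.
\end{lemma}
\begin{proof}
Otherwise some $p\neq0$ forces that $\dot S$ witnesses $\Code(\dot t)$ and that $\dot t$ is in none of the compact sets of the atlas. Work in $L$. For every $a\in\prod_i b_i$ choose a chart, a nonzero element $p_{\xi_a}\le p$ of it, and $n_a\in\omega$ such that
\[p_{\xi_a}\Vdash\forall i\in D_{\dot t}\setminus n_a\ (a(i)\in\dot S(i)).\]
There is a set $H$, not null for the product of the uniform measures, on which the chart and the number $n_a=n$ are constant.

Call an $E_i$-class $Y$ of this chart \emph{poor} if $\{a(i): a\in H,\ \xi_a\in Y\}$ has at most $h_i$ elements, and let $Z_i$ be the union of these sets over the poor classes. For $i\ge e$ we have $|Z_i|/b_i\le m_i^eh_i/b_i\le 2^{-i}$. By the Borel--Cantelli lemma there is $a\in H$ with $a(i)\notin Z_i$ for almost all $i$. For these $i$ the $E_i$-class of $\xi_a$ is not poor. So there is a set $H_i\subseteq H$ of $h_i+1$ functions with distinct values at $i$ such that $A_i=\{\xi_{a'}:a'\in H_i\}$ lies in this class. For the remaining $i$ let $A_i=\emptyset$.

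Now take a generic $G$ containing $p_{\xi_a}$, and $u\subseteq \dot t^G$ with $\dot K^G\cap[u]=\emptyset$. For every sufficiently large $i\in D_{\dot t^G}$ we have $i\in I_u\setminus n$ and $p_{\xi_{a'}}\in G$ for all $a'\in H_i$. Thus $|\dot S^G(i)|>h_i$, a contradiction.
\end{proof}

\begin{lemma}\label{addcode}
Let $N$ be $M$-tame. Every extension of $N$ by a Cohen real is $M$-tame. For every $t\in N\cap\omega^\omega$ there is an $(M\cup\{t\})$-tame model $N'\supseteq N$ satisfying $\Code(t)$.
\end{lemma}
\begin{proof}
Let $N=L[G]$ and $\BB$ witness tameness. For Cohen forcing, use the charts $((p_\xi,s):\xi\in X)$, one for each old chart and each Cohen condition $s$.

For the second assertion let $\mathcal S_e$ be the set of slaloms $S\in L$ with $|S(i)|\le m_i^e$ for all $i$. Let $\QQ_t=\omega\times\bigcup_e\mathcal S_e$, where $(n',S')\le(n,S)$ if $n'\ge n$ and $S'(i)\supseteq S(i)$ for all $i\in D_t$, with equality for $i\in D_t\cap n$. Given $(n,S)$ with $S\in\mathcal S_e$, and $a\in L\cap\prod_i b_i$, we get a stronger condition by adding $a(i)$ to $S(i)$ for all $i\ge\max(n,e+1)$. Hence $\QQ_t$ forces $\Code(t)$.

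We define an atlas for $\BB\ast\dot\QQ_{\dot t}$. For each old chart and each pair $n,e$, take the conditions $(p_\xi,(n,S))$ indexed by $(\xi,S)\in X\times\mathcal S_e$, and the name $\dot K\cup\{\dot t\}$. Let $(\xi,S)$ and $(\eta,\tilde S)$ be equivalent at $i$ if $\xi\mathrel{E_i}\eta$ and $S\res i=\tilde S\res i$. These conditions are dense, and the number of classes grows by a factor of at most $m_i$.

Let $(A_i)\in L$ be a test at $(\xi,S)$. Work in any $\BB$-generic extension whose generic contains $p_\xi$, and let $[u]$ miss $K\cup\{t\}$. The old chart takes care of the first coordinates. It remains to see that, densely below $(n,S)$, a condition lies below all $(n,\tilde S)$ with $(\eta,\tilde S)\in A_i$, for almost all $i\in I_u$. So let $(n',S')\le(n,S)$, where $S'\in\mathcal S_{e'}$ and $e'\ge e$. Put $l=\max(n',e'+2)$ and
\[S''(j)=S'(j)\cup\bigcup\{\tilde S(j): (\eta,\tilde S)\in A_i,\ l\le i<j\}.\]
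Then $S''\in L$, and for $j>l$ we have $|S''(j)|\le m_j^{e'}+m_j\cdot m_j^{e}\le m_j^{e'+2}\le h_j$. So $(n',S'')$ is a condition below $(n',S')$. Let $i\in I_u\setminus l$ and $(\eta,\tilde S)\in A_i$. For $j<i$ we have $\tilde S(j)=S(j)$, and for $j>i$ we have $\tilde S(j)\subseteq S''(j)$. The coordinate $i$ does not matter, as $i\notin D_t$. Thus $(n',S'')\le(n,\tilde S)$.
\end{proof}

\subsection{Products and perfect products}

Tame models can be amalgamated over an arbitrary common submodel.

\begin{lemma}\label{tameproduct}
Let $N_1,N_2$ be independent over $N$. If $N_1$ is $M_1$-tame and $N_2$ is $M_2$-tame, then $N_1\vee N_2$ is $(M_1\cup M_2)$-tame.
\end{lemma}
\begin{proof}
Let $N_j=L[G_j]$ and $\BB_j$ witness tameness. By Fact \ref{fact}, $G_2$ is $N_1$-generic for a suborder $\PP\in N$ of $\BB_2$ whose generic filters are $L$-generic ultrafilters on $\BB_2$. After restricting $\BB_1$ to an element of $G_1$, we may assume that this is forced of a name $\dot\PP$. The maps $p\mapsto\|p\in\dot G_j\|$ are complete homomorphisms from $\BB_j$ to the completion of $\BB_1\ast\dot\PP$. The nonzero elements $\|p_1\in\dot G_1\|\wedge\|p_2\in\dot G_2\|$ are dense. So the meets of the images of the given charts form an atlas as required.
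\end{proof}

The \emph{perfect product} $\PP^*$ of a forcing $\PP\in N$ is the set of locally constant functions $q:2^\omega\to\PP$, ordered pointwise. Such a function is given by a finite amount of data and can be evaluated at every $z\in2^\omega$ of $V$. For an $N$-generic $T\subseteq\PP^*$ let
\[G_z=\{q(z):q\in T\}.\]
If $D\in N$ is dense in $\PP$, then the functions with range in $D$ are dense in $\PP^*$. So $G_z$ is an $N$-generic filter on $\PP$ for \emph{every} $z$. For a clopen $O\subseteq2^\omega$, the filter $T$ is the product of its mutually generic restrictions $T\res O$ and $T\res(2^\omega\setminus O)$.

\begin{lemma}\label{continuity}
Let $\dot C\in N$ be a $\PP$-name for a compact subset of $\omega^\omega$ or of $\Omega$, let $C_z=\dot C^{G_z}$, and let $O$ be clopen. Then $\{(z,a): z\in O,\ a\in C_z\}$ and its projection $C_O=\bigcup_{z\in O}C_z$ are compact and coded in $N[T\res O]$. In particular, for $z\in O$, every real of $N[G_z]$ is $N[T\res O]$-bounded.
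\end{lemma}
\begin{proof}
If $a\notin C_z$, then some $q\in T$ is constant near $z$ with a value which forces a basic neighbourhood of $a$ to be disjoint from $\dot C$. This exhibits the complement as a union of boxes which are read off from $T\res O$. In the case of $\omega^\omega$, for each $i$ there is $q\in T$ all of whose finitely many values decide a bound for the $i$-th coordinates of the members of $\dot C$. This gives compactness. For the last assertion use names for singletons.
\end{proof}

\begin{lemma}\label{tameperfect}
Let $N=L[G_0]$ and $\PP=\BB/G_0$ be as in Fact \ref{fact}, where $\BB$ has an atlas. Let $T\subseteq\PP^*$ be $N$-generic, and suppose that $\dot K^{G_z}\subseteq M$ for all $z$ and all charts of the atlas. Then $N[T]$ is $M$-tame.
\end{lemma}
\begin{proof}
We define an atlas for $\BB_0\ast\dot\PP^*$. Choose $n\in\omega$ and, for each $v\in2^n$, a chart $(p^v_\xi:\xi\in X_v)$ of the given atlas, with name $\dot K_v$. There are countably many such choices. For $\bar\xi\in\prod_vX_v$ let $q_{\bar\xi}$ be the function whose value at every $z\supseteq v$ is $p^v_{\xi_v}$. The new chart consists of the Boolean values $\|q_{\bar\xi}\in\dot T\|$, the product equivalence relations, and a name for the compact set
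\[K^*=\bigcup_{v\in 2^n}\ \bigcup_{z\supseteq v}\dot K_v^{G_z}.\]

Condition (1) for charts is clear. For (2), let $(A_i)\in L$ be a test at $\bar\xi$, and consider any generic $G_0\ast T$ with $q_{\bar\xi}\in T$ and $K^*\cap[u]=\emptyset$. For $z\supseteq v$ the filter $G_z$ is $L$-generic on $\BB$ and contains $p^v_{\xi_v}$. So there are $l\in\omega$ and $r\in G_z$ such that, for all $i\in I_u\setminus l$ and $\bar\eta\in A_i$, the condition $r$ forces $p^v_{\eta_v}\in\dot G$, that is $r\le p^v_{\eta_v}$. Some member of $T$ has the value $r$ on a neighbourhood of $z$. Since $2^\omega$ is compact and $T$ is a filter, there are a single $l$ and a single $q\in T$ with $q\le q_{\bar\eta}$ for all $i\in I_u\setminus l$ and $\bar\eta\in A_i$. Hence all these $q_{\bar\eta}$ are in $T$.

For density, consider a condition $(b,\check q)$, and take a generic $G_0$ containing $b$. The elements of the atlas which lie in $\BB/G_0$ are dense there. So we find $q_{\bar\xi}\in(\BB/G_0)^*$ with $q_{\bar\xi}(z)\le q(z)\wedge b$ for all $z$. Then $0\ne\|q_{\bar\xi}\in\dot T\|\le(b,\check q)$.
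\end{proof}

\subsection{Fresh sets}

Fix a recursive homeomorphism $t\mapsto(\pa(t),\lab(t),\key(t))$ from $\omega^\omega$ onto $(\omega^\omega)^3$. We think of $t$ as a \emph{node} with a parent, a label and a key, and call it a \emph{child} of $\pa(t)$. A node is $N$-bounded if and only if its three components are.

\begin{definition}
A compact set $C\subseteq\omega^\omega$ is fresh over $N$ if for every $g\in N\cap\omega^\omega$ there is $l$ such that $\key(t)(i)>g(i)$ for all $t\in C$ and all $i\in[l,l+g(l)]$.
\end{definition}

The empty set is fresh over $N$, and so is $\{t\}$ if $\key(t)$ is a Cohen real over $N$.

\begin{lemma}\label{fresh}
\begin{enumerate}
\item A set which is fresh over $N$ has no $N$-bounded element.
\item If $C$ is fresh over $N$ and every real of $N'$ is $N$-bounded, then $C$ is fresh over $N'$.
\item If $G_1,G_2$ are mutually $N$-generic and $C$ is coded in $N[G_1]$ and fresh over $N$, then $C$ is fresh over $N[G_2]$.
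\item If, in Lemma \ref{continuity}, $\dot C$ is forced to be fresh over $N$, then $C_O$ is fresh over $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two items are immediate. Let $\dot C$ be forced to be fresh over $N$. Say that $l$ is \emph{good} for a condition $p$ if for every $r\in\omega$ some $p'\le p$ forces that $\key(t)(i)>r$ for all $t\in\dot C$ and $i\in[l,l+r]$. Some $l$ is good for $p$. For otherwise choose a counterexample $r_l$ for each $l$, and let $g(i)=\max_{l\le i}r_l$. Then $p$ forces that freshness fails for $g$. Moreover, if $l$ is good for $p$, then so is every larger number.

For (3) choose a name $\dot C$ for $C$ which is forced to be fresh, by making it empty where it is not. Let $(p_1,p_2)$ be a condition and let $\dot g$ be a name in the second factor. Take $l$ good for $p_1$. Strengthen $p_2$ to decide $\dot g(l)$ and the values of $\dot g$ on $[l,l+\dot g(l)]$, and strengthen $p_1$ for an $r$ above all these values. The resulting condition forces that $l$ works for $\dot g$.

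For (4), given $q\in\PP^*$ and $g\in N$, take $l$ good for all the finitely many values of $q$. Strengthen each value for an $r$ which bounds $g$ on $[l,l+g(l)]$.
\end{proof}

\section{Main Proof}

Put $J=\{n: n+2\in I\}$. From now on we speak of $\bS{n+2}$-sets for $n\in J$. Thus $J$ consists of positive integers, and $n+1\notin J$ whenever $n\in J$.

\subsection{Informal outline of the argument}

We shall build an iteration of length $\omega_1$. At each stage we have a tame model together with some commitments about the future, and we call these data a state. The commitments are recorded by marking nodes at heights $k\in\omega$. Only nodes marked at height $0$ can satisfy $\Code$. If $c$ is marked at height $k+1$, then a child of $c$ can be marked at height $k$ only when a rule attached to $c$ permits it. A $\Sigma^1_{n+2}$-statement is made true by commitments of height below $n$, and it is kept false by commitments of height at most $n$.

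Suppose that we are at a state $\sigma$ and consider a $\bS{n+2}$-set $A$. We ask whether a \emph{later} commitment of height $n$ can ever be needed to keep a real out of $A$.

If not, then the question whether a real stays out of $A$ can be answered from the data of height below $n$ together with $\sigma$. We mark a new node $c$ at height $n$, and permit a child with label $x$ precisely when the answer for $x$ is yes. In the end this gives a $\bS{n+2}$-definition of the complement of $A$.

Otherwise some future state $\tau$ keeps a real $x$ out of $A$, although $x$ could enter $A$ if the new commitments of height $n$ were withdrawn. We add a perfect set of copies $(\tau_z,x_z)$ of this situation. We adopt the commitments of all copies, with the proviso that the new ones of height $n$ in the $z$-th copy are waived as soon as $z$ is certain to belong to a fixed complete set $U$. In the end $z\mapsto x_z$ reduces $U$ to $A$.

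The reduction has to be correct also for those $z$ which appear much later, and over whose origin we have no control. For this reason states speak about all reals of $V$, and we need amalgamation over arbitrary submodels.

\subsection{States and allowable extensions}

\subsubsection{The definition of a state}

We define $m$-states, their extensions and $m$-claims simultaneously, by recursion on $m\ge1$.

\begin{definition}
An $m$-state is an $N$-definable tuple $\sigma=(N,(M_k)_{k<m},(R_k)_{0<k<m})$, with $N$ a model, which satisfies the following.
\begin{enumerate}
\item[(S1)] Each $M_k$ is a set of $N$-bounded nodes, and $N$ is $M_0$-tame.
\item[(S2)] Each $R_k$ is a set of pairs $(t,\gamma)$, where $\pa(t)\in M_k$ and $\gamma$ is a $k$-claim. If $k\notin J$ then $R_k=\emptyset$.
\item[(S3)] For $0<k<m$, the restriction $\sigma\res k$ to the heights below $k$ is a $k$-state which obeys $(M_k,R_k)$.
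\end{enumerate}
We write $N_\sigma,M_k^\sigma,R_k^\sigma$ for the components, and call the nodes in $M_k^\sigma$ marked at height $k$. A $k$-state $\rho$ obeys $(M,R)$ if for every $t\in M^\rho_{k-1}$ with $\pa(t)\in M$ there is a claim $\gamma$ secured by $\rho$ such that $(t,\gamma)\in R$.

An $m$-state $\tau$ extends $\sigma$, written $\sigma\sqsubseteq\tau$, if for all relevant $k$:
\begin{enumerate}
\item[(E1)] $N_\sigma\subseteq N_\tau$ and $M_k^\sigma\subseteq M_k^\tau$;
\item[(E2)] every node of $M_k^\tau\setminus M_k^\sigma$ lies in a compact set which is coded in $N_\tau$ and fresh over $N_\sigma$;
\item[(E3)] $R_k^\sigma=\{(t,\gamma)\in R_k^\tau:\pa(t)\in M_k^\sigma\}$.
\end{enumerate}

An $m$-claim is a pair $(\mathcal X,a)$, where $a\in\Omega$ and $\mathcal X$ is an ordinal definable set of pairs consisting of an element of $\Omega$ and an $m$-state. An $m$-state $\sigma$ secures $(\mathcal X,a)$ if $a$ lies in a closed set $Z\subseteq\Omega$ coded in $N_\sigma$ such that
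\begin{equation}\label{secure}
(a',\rho)\in\mathcal X\quad\text{whenever }\sigma\sqsubseteq\rho\text{ and }a'\in Z\cap N_\rho .
\end{equation}
\end{definition}

For each $m$, the $m$-states and the $m$-claims form ordinal definable sets, so the recursion is legitimate. An \emph{$\omega$-state} is an $N$-definable sequence $(N,(M_k)_{k<\omega},(R_k)_{0<k<\omega})$ all of whose finite restrictions are states. Extension is defined as before.

The relation $\sqsubseteq$ is reflexive and transitive, and a claim secured by $\sigma$ is secured by all extensions of $\sigma$. Moreover, as one sees by taking $Z=\{a\}$,
\begin{equation}\label{actual}
\text{if } a\in N_\sigma,\text{ then $\sigma$ secures }(\mathcal X,a)\iff\forall\rho\sqsupseteq\sigma\ \ (a,\rho)\in\mathcal X .
\end{equation}

\begin{definition}
Let $\sigma$ be an $m$-state and $1\le n<m\le\omega$. An $n$-state is $\sigma$-allowable if it extends $\sigma\res n$ and obeys $(M_n^\sigma,R_n^\sigma)$.
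\end{definition}

\begin{lemma}\label{lift}
An $n$-state $\tau$ is $\sigma$-allowable if and only if $\tau=\sigma'\res n$ for some $m$-state $\sigma'\sqsupseteq\sigma$.
\end{lemma}
\begin{proof}
If $\sigma\sqsubseteq\sigma'$, then $\sigma'\res n$ is $\sigma$-allowable by (S3) and (E3). Conversely, let $\sigma'$ consist of $\tau$ and the sets $M_k^\sigma,R_k^\sigma$ for $k\ge n$. By induction on $k\ge n$, the tuple $\sigma'\res k$ is a state extending $\sigma\res k$. Indeed (S3) holds at $n$ by assumption. It holds at $k>n$ because $M_{k-1}$, $M_k$ and $R_k$ are unchanged and secured claims remain secured.
\end{proof}

A node $t\in M_k^\sigma\cap N_\sigma$ is \emph{sealed at height $k$} in $\sigma$ if either $k=0$ and $N_\sigma\models\Code(t)$, or $k>0$ and no pair $(t',\gamma)\in R_k^\sigma$ has $\pa(t')=t$. By Shoenfield absoluteness and (E3), sealed nodes stay sealed in extensions.

\begin{lemma}\label{addnode}
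Let $\sigma$ be an $\omega$-state, $k\in\omega$, and let $c,x$ be reals of $N_\sigma$. Suppose that $c\notin M_{k+1}^\sigma$, or that $\sigma\res(k+1)$ secures a claim $\gamma$ such that $(t,\gamma)\in R_{k+1}^\sigma$ for all children $t$ of $c$ with label $x$. Then in some extension of $\sigma$ a child of $c$ with label $x$ is sealed at height $k$.
\end{lemma}
\begin{proof}
Add a Cohen real $w$, let $t$ be the node with components $(c,x,w)$, and add $t$ to $M_k$. If $k=0$, also force $\Code(t)$ by Lemma \ref{addcode}. Change nothing else. The set $\{t\}$ is fresh over $N_\sigma$. So $t$ was not marked before, and it is not the parent of a node which was marked before. Hence the only possible new instance of (S3) concerns $t$ and its parent $c$, and it is covered by the hypothesis. As in Lemma \ref{lift}, it follows inductively that all restrictions are states extending those of $\sigma$.
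\end{proof}

\subsubsection{Products of states}

\begin{lemma}\label{amalgam}
Let $m<\omega$, and let $\sigma_1,\sigma_2$ be $m$-states extending $\sigma$ whose models $N_1,N_2$ are independent over $N_\sigma$. Then $N_1\vee N_2$, with the sets $M_k=M_k^{\sigma_1}\cup M_k^{\sigma_2}$ and $R_k=R_k^{\sigma_1}\cup R_k^{\sigma_2}$, is an $m$-state $\sigma_1\vee\sigma_2$ which extends both $\sigma_1$ and $\sigma_2$.
\end{lemma}
\begin{proof}
(S1) follows from Lemma \ref{tameproduct}, and (S2) and (E1) are clear. By Lemma \ref{fresh}(3), each node of $M_k^{\sigma_2}\setminus M_k^\sigma$ lies in a compact set which is coded in $N_2$ and fresh over $N_1$. This gives (E2) over $\sigma_1$, and it shows that every $N_1$-bounded node of $M_k^{\sigma_2}$ is in $M_k^\sigma$. In particular, if $(t,\gamma)\in R_k^{\sigma_2}$ and $\pa(t)\in M_k^{\sigma_1}$, then $(t,\gamma)\in R_k^\sigma$. This gives (E3) over $\sigma_1$. The same holds with the indices interchanged.

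Finally we prove (S3) by induction on $k$. Let $t\in M_{k-1}^{\sigma_j}$ and $\pa(t)\in M_k$. As $\pa(t)$ is $N_j$-bounded, it lies in $M_k^{\sigma_j}$. So $(t,\gamma)\in R_k^{\sigma_j}$ for a claim $\gamma$ secured by $\sigma_j\res k$, and hence by its extension $(\sigma_1\vee\sigma_2)\res k$.
\end{proof}

In the next lemma $N^*,M_k^*,R_k^*$ are the components of $\sigma^*$, and $N_z,M_k^z,R_k^z$ are those of $\tau_z$. The index $z$ ranges over $2^\omega$ as computed in $V$.

\begin{lemma}\label{perfect}
Let $m<\omega$, let $\sigma\sqsubseteq\tau$ be $m$-states and let $x\in N_\tau\cap\omega^\omega$. Suppose that $\chi(\tau,x)$ holds, where $\chi$ has parameters in $N_\sigma$. Then there are an $m$-state $\sigma^*\sqsupseteq\sigma$ and an $N^*$-definable family of $m$-states $\tau_z\sqsupseteq\sigma$ and reals $x_z\in N_z$, satisfying $\chi(\tau_z,x_z)$, with the following properties.
\begin{enumerate}
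\item The map $z\mapsto x_z$ is continuous and coded in $N^*$. It is constant or injective.
\item $M_k^*=\bigcup_zM_k^z$ and $R_k^*=\bigcup_zR_k^z$.
\item Every set which is fresh over $N^*$ is fresh over each $N_z$. If $y\ne z$, then every node of $M_k^y\setminus M_k^\sigma$ lies in a compact set which is coded in $N^*$ and fresh over $N_z$. In particular $M_k^y\cap M_k^z=M_k^\sigma$.
\item If $1\le l\le m$, $\sigma^*\res l\sqsubseteq\rho$ and $z\in N_\rho$, then $\tau_z\res l\sqsubseteq\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N_\tau=L[G]$, $\BB$ and an atlas witness that $N_\tau$ is $M_0^\tau$-tame. Write $N=N_\sigma=L[G_0]$ and $\PP=\BB/G_0$. By transfer there are names $\dot\tau,\dot x$ and $p\in G$ such that, for every $N$-generic filter containing $p$, the following holds: $\dot\tau$ is a state extending $\sigma$ whose model is the generic extension, $\chi(\dot\tau,\dot x)$ is true, and $M_0^{\dot\tau}$ includes the compact sets of the atlas. We may assume that $p$ forces $\dot x=\check x$ or forces $\dot x\notin N$. Let $T\subseteq\PP^*$ be $N$-generic and contain the constant function $p$. Put
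\[N^*=N[T],\qquad \tau_z=\dot\tau^{G_z},\qquad x_z=\dot x^{G_z},\]
and define $\sigma^*$ by (2).

For each $i$ there is a member of $T$ all of whose values decide $\dot x\res i$. So $z\mapsto x_z$ is continuous and coded in $N^*$. Suppose that $p$ forces $\dot x\notin N$. Then any two conditions below $p$ have extensions which force incompatible initial segments of $\dot x$. Applying this finitely often, we see that for each clopen $O$ it is dense to force $x_y\ne x_z$ for all $y\in O$ and $z\notin O$. This proves (1).

The first assertion of (3) follows from Lemmas \ref{continuity} and \ref{fresh}(2). Let $t\in M_k^y\setminus M_k^\sigma$. By (E2) we have $t\in\dot C^{G_y}$ for a name $\dot C$ of a compact set, which we can take to be forced fresh over $N$. Given $z\ne y$, choose a clopen $O$ containing $y$ but not $z$. Then $t\in C_O$, and $C_O$ is coded in $N[T\res O]$ and fresh over $N$ by Lemma \ref{fresh}(4). By Lemma \ref{fresh}(3) it is fresh over $N[T\res(2^\omega\setminus O)]$, and so, by Lemmas \ref{continuity} and \ref{fresh}(2), over $N_z$. This proves (3), and also (E2) for $\sigma$ and $\sigma^*$. Conditions (E1), (E3) and (S2) are inherited from the $\tau_z$, and (S1) follows from Lemmas \ref{continuity} and \ref{tameperfect}.

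It remains to prove (S3) and (4). We show by induction on $l\le m$ that
\begin{enumerate}
\item[(a)] $\sigma^*\res l$ is an $l$-state;
\item[(b)] (4) holds for $l$;
\item[(c)] every claim secured by some $\tau_z\res l$ is secured by $\sigma^*\res l$.
\end{enumerate}

For (a), let $0<k<l$, $t\in M_{k-1}^z$ and $\pa(t)\in M_k^*$. As $\pa(t)$ is $N_z$-bounded, it lies in $M_k^z$ by (3). So $(t,\gamma)\in R_k^z$ for a claim $\gamma$ secured by $\tau_z\res k$, and we apply (c) for $k$.

For (b), note that $N_z\subseteq N_\rho$, since $T$ and $z$ belong to $N_\rho$. A node of $M_k^\rho\setminus M_k^z$ lies in $M_k^\rho\setminus M_k^*$, or in $M_k^y\setminus M_k^\sigma$ for some $y\ne z$. In both cases (3) gives (E2). If $(t,\gamma)\in R_k^\rho$ and $\pa(t)\in M_k^z$, then $(t,\gamma)\in R_k^*$, so $(t,\gamma)\in R_k^y$ for some $y$. If $y\ne z$, then $\pa(t)\in M_k^\sigma$ and $(t,\gamma)\in R_k^\sigma\subseteq R_k^z$. This gives (E3).

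For (c), let $\dot Z^{G_z}$ witness that $\tau_z\res l$ secures $(\mathcal X,a)$. As $\mathcal X$ is ordinal definable, transfer gives $r\in G_z$ such that \eqref{secure} holds for $\tau_y\res l$ and $Z_y=\dot Z^{G_y}$ whenever $r\in G_y$. Change the name so that it denotes the empty set if $r$ is not in the generic filter. Then \eqref{secure} holds for $\tau_y\res l$ and $Z_y$ for every $y$. By Lemma \ref{continuity}, $Z^*=\bigcup_yZ_y$ is closed and coded in $N^*$, and it contains $a$. Let $\sigma^*\res l\sqsubseteq\rho$ and $a'\in Z^*\cap N_\rho$. The set $\{y:a'\in Z_y\}$ is compact, nonempty and coded in $N_\rho$, so it has an element $y\in N_\rho$. By (b) we have $\tau_y\res l\sqsubseteq\rho$, and therefore $(a',\rho)\in\mathcal X$.
\end{proof}

\subsubsection{Guaranteeing and excluding statements}

For $n\ge1$ we write every $\Sigma^1_{n+3}$-formula as $\exists w\,\neg\psi$, with $\psi$ a $\Sigma^1_{n+2}$-formula. In the next definition, which is by recursion on $n \ge 1$, the real parameters of a statement must belong to the model of the state.

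\begin{definition}
\begin{enumerate}
\item A $1$-state $\sigma$ guarantees a $\Sigma^1_3$-statement $\psi$ if $N_\sigma\models\psi$.
\item An $(n+1)$-state $\sigma$ excludes a $\Sigma^1_{n+2}$-statement $\psi$ if no $\sigma$-allowable $n$-state guarantees $\psi$.
\item An $(n+1)$-state $\sigma$ guarantees a $\Sigma^1_{n+3}$-statement $\exists w\,\neg\psi(w)$ if it excludes $\psi(w)$ for some real $w\in N_\sigma$.
\end{enumerate}
A longer state guarantees or excludes a statement if its restriction to the appropriate length does.
\end{definition}

Both relations are preserved under $\sqsubseteq$. For (1) this is Shoenfield absoluteness. For (2) and (3), note that if $\sigma\sqsubseteq\tau$ then every $\tau$-allowable state is $\sigma$-allowable. No state $\sigma$ both guarantees and excludes $\psi$, since $\sigma\res n$ is $\sigma$-allowable.

\subsubsection{The two ways of treating a set}\label{sec:cases}

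Let $n\in J$. Fix a parameter-free $\Sigma^1_{n+2}$-formula $\upsilon(z)$ which defines a set $U\subseteq 2^\omega$ such that, provably in $\ZFC$, every $\bS{n+2}$-subset of $\omega^\omega$ is reduced to $U$ by a continuous injection. A universal subset of $2^\omega\times2^\omega\cong2^\omega$ has this property.

Let $\sigma$ be an $\omega$-state, and let $\psi(v)$ be a $\Sigma^1_{n+2}$-formula with real parameters in $N_\sigma$.

\begin{definition}
The formula $\psi$ is unstable over $\sigma$ if there are an $(n+1)$-state $\tau$ and a real $x\in N_\tau$ such that
\begin{enumerate}
\item[$(\ast)$] $\tau$ is $\sigma$-allowable and excludes $\psi(x)$, but some $\sigma$-allowable $n$-state $\rho\sqsupseteq\tau\res n$ guarantees $\psi(x)$.
\end{enumerate}
Otherwise it is stable over $\sigma$.
\end{definition}

In each case we define an $\omega$-state $\sigma^+\sqsupseteq\sigma$.

\medskip\noindent\textbf{The stable case.}
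Choose $d\in\Omega$ with $N_\sigma=L[d]$. Then $\sigma$ and the parameters of $\psi$ are ordinal definable from $d$. For $x\in\omega^\omega$ let $a_x\in\Omega$ code the pair $(d,x)$ in a fixed absolute way. There is an ordinal definable set $\mathcal X$ such that, for all $n$-states $\rho \sqsupseteq \sigma \res n$ and all $x\in N_\rho\cap\omega^\omega$,
\[(a_x,\rho)\in\mathcal X\iff\text{no $\sigma$-allowable $n$-state extending $\rho$ guarantees }\psi(x).\]
Let $\delta_x$ be the claim $(\mathcal X,a_x)$. The right hand side is preserved when $\rho$ is extended. So by \eqref{actual} it is equivalent to the assertion that $\rho$ secures $\delta_x$.

Add a Cohen real $w$ to $N_\sigma$, and let $c$ be the node with components $(w,w,w)$. We obtain $\sigma^+$ by adding $c$ to $M_n$, and the pairs
\[(t,\delta_{\lab(t)})\qquad\text{for all $t$ with }\pa(t)=c\]
to $R_n$. The set $\{c\}$ is fresh over $N_\sigma$, and neither $c$ nor its parent is $N_\sigma$-bounded. So there is no new instance of (S3), and $\sigma^+$ is a state extending $\sigma$.

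\medskip\noindent\textbf{The unstable case.}
Apply Lemma \ref{perfect} to $\sigma\res(n+1)\sqsubseteq\tau$, the real $x$ and the statement $(\ast)$. We get an $(n+1)$-state $\sigma^*$ and pairs $(\tau_z,x_z)$, each of which satisfies $(\ast)$. Regard each $z\in2^\omega$ as an element of $\Omega$ by appending zeros. Let $\mathcal U$ be the ordinal definable set of pairs $(z,\rho)$ such that $\rho$ is an $n$-state which guarantees $\upsilon(z)$, and let $\gamma_z=(\mathcal U,z)$. By \eqref{actual}, an $n$-state whose model contains $z$ secures $\gamma_z$ if and only if it guarantees $\upsilon(z)$.

Enlarge $R_n^*$ by the pairs
\[(t,\gamma_z)\qquad\text{for all $z\in2^\omega$ and all $t$ with }\pa(t)\in M_n^z\setminus M_n^\sigma .\]
The result is still an $(n+1)$-state extending $\sigma\res(n+1)$, because we have only added permissions at the top height, and only for children of new nodes. It is also $\sigma$-allowable. Indeed $n+1\notin J$, so $R_{n+1}^\sigma=\emptyset$. As each $\tau_z$ is $\sigma$-allowable, no node of $M_n^*=\bigcup_zM_n^z$ has its parent in $M_{n+1}^\sigma$. By Lemma \ref{lift} our $(n+1)$-state is the restriction of an $\omega$-state $\sigma^+\sqsupseteq\sigma$.

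\medskip
Any state $\sigma^+$ which arises in the way described, for some choice of the auxiliary objects, is called a \emph{$\psi$-successor} of $\sigma$.

\subsection{Definition of the universe in which the dichotomy holds}

We define in $L$ a finite support iteration $(\PP_\alpha:\alpha\le\omega_1)$ of ccc forcings of size at most $\aleph_1$, together with names for a $\sqsubseteq$-increasing sequence of $\omega$-states $\sigma_\alpha$, $\alpha<\omega_1$. The model of $\sigma_\alpha$ will be $N_\alpha=L[G_\alpha]$, and we write $M_k^\alpha,R_k^\alpha$ for its other components. The state $\sigma_0$ has the model $L$, and all its other components are empty.

There are three kinds of tasks, each given by finitely many integers and reals.
\begin{enumerate}
\item[(T1)] Given $n\ge1$ and a $\Sigma^1_{n+2}$-statement $\psi$, pass to a state which guarantees $\psi$.
\item[(T2)] Given $k,c,x$, pass to a state in which a child of $c$ with label $x$ is sealed at height $k$.
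\item[(T3)] Given $n\in J$ and a $\Sigma^1_{n+2}$-formula $\psi(v)$, pass to a $\psi$-successor of the current state.
\end{enumerate}
Every real of the final model will lie in some $N_\alpha$, and there are $\aleph_1$ nice names for reals at each stage. So the usual bookkeeping presents a task from $N_\alpha$ at each stage $\alpha$, in such a way that every task of the final model is presented unboundedly often.

\medskip\noindent\textbf{Successor stages.}
If no extension of $\sigma_\alpha$ fulfils the task presented, we force trivially and put $\sigma_{\alpha+1}=\sigma_\alpha$. Otherwise, by Fact \ref{fact}(1) and transfer, $N_\alpha$ contains a ccc forcing of size at most $\aleph_1$ and a name such that, for every generic filter $H$, the name yields an extension of $\sigma_\alpha$ with model $N_\alpha[H]$ which fulfils the task. This property of the forcing and the name is definable in $N_\alpha$. We use the least such pair in the canonical wellorder of $L[G_\alpha]$ as the next iterand and the name for $\sigma_{\alpha+1}$.

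\medskip\noindent\textbf{Limit stages.}
For a limit $\lambda<\omega_1$ let $\sigma_\lambda$ consist of $N_\lambda$ and the unions of the sets $M_k^\alpha$ and $R_k^\alpha$ over $\alpha<\lambda$.

\begin{lemma}
$\sigma_\lambda$ is an $\omega$-state which extends $\sigma_\alpha$ for all $\alpha<\lambda$.
\end{lemma}
\begin{proof}
It is ordinal definable from $G_\lambda$. We check tameness. Let $\alpha<\lambda$, and let $\BB_\alpha$ be the completion of $\PP_\alpha$. For every generic filter, $N_\alpha$ is $M_0^\alpha$-tame. So by Fact \ref{fact}(2) and transfer, for densely many $b\in\BB_\alpha$ the algebra $\BB_\alpha\res b$ has an atlas whose compact sets are included in $M_0^\alpha$ whenever $b\in G_\alpha$. The set of these $b$ lies in $L$. Choose in $L$ a maximal antichain of them, which is countable, and make the compact sets of the atlas below $b$ empty off $b$. This gives an atlas for $\BB_\alpha$. Since $\PP_\lambda$ is the direct limit, the union of these atlases over $\alpha<\lambda$, formed in $L$, is an atlas for its completion. Hence $N_\lambda$ is $M_0^\lambda$-tame.

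The rest of (S1), as well as (S2) and (E1)--(E3), passes to unions. For (S3) use induction on $k$. If $t\in M_{k-1}^\lambda$ and $\pa(t)\in M_k^\lambda$, then both nodes are marked in some $\sigma_\alpha$, and the claim secured by $\sigma_\alpha\res k$ is still secured by $\sigma_\lambda\res k$.
\end{proof}

This completes the definition. Let $G\in V$ be any $L$-generic filter on $\PP_{\omega_1}$, and let $W=L[G]$. We shall prove that the conclusion of the theorem holds in $W$. Since every condition belongs to such a $G$, it then follows that $\PP_{\omega_1}$ forces the conclusion over $L$.

\begin{lemma}\label{truth}
Let $n\ge1$ and let $\psi$ be a $\Sigma^1_{n+2}$-statement with parameters in $W$. If $\psi$ is true in $W$, then $\sigma_\beta$ guarantees $\psi$ for all sufficiently large $\beta$. If $\psi$ is false in $W$, then $\sigma_\beta$ excludes $\psi$ for all sufficiently large $\beta$.
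\end{lemma}
\begin{proof}
Consider a stage $\alpha$ at which (T1) is presented for $\psi$. If $\sigma_\alpha$ does not exclude $\psi$, then by Lemma \ref{lift} some extension guarantees it, and hence $\sigma_{\alpha+1}$ does. So exactly one of the two alternatives holds eventually. It remains to show that $\psi$ is true if and only if it is eventually guaranteed. For $n=1$ this is Shoenfield absoluteness. Inductively, $\exists w\,\neg\varphi(w)$ is true if and only if $\varphi(w)$ is eventually excluded for some $w\in W$, and this says that $\exists w\,\neg\varphi(w)$ is eventually guaranteed.
\end{proof}

The marks are reflected in the projective theory of $W$ through the formulas
\[\Phi_0(t)\equiv\Code(t),\qquad\Phi_{k+1}(c)\equiv\neg\exists t\,(\pa(t)=c\wedge\Phi_k(t)).\]
Here $\Phi_0$ is $\Sigma^1_3$, and $\Phi_k$ is $\Pi^1_{k+2}$ for $k\ge1$. In either case $\Phi_k$ is $\Sigma^1_{k+3}$.

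\begin{lemma}\label{marks}
Let $c\in W$ be a node. If $c$ is sealed at height $k$ in some $\sigma_\beta$, then $W\models\Phi_k(c)$. If $W\models\Phi_k(c)$, then $c\in M_k^\beta$ for some $\beta$.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=0$ apply Shoenfield absoluteness and Lemma \ref{nocodes}. If $c$ is sealed at height $k+1$, then by (S3) no child of $c$ is ever marked at height $k$. So no child satisfies $\Phi_k$, and $\Phi_{k+1}(c)$ holds. If $c$ is never marked at height $k+1$, then by (T2) and Lemma \ref{addnode} some child of $c$ becomes sealed at height $k$. This child satisfies $\Phi_k$, so $\Phi_{k+1}(c)$ fails.
\end{proof}

\subsection{Every true set is complete}

Let $n\in J$, and let $A\subseteq\omega^\omega$ be defined in $W$ by a $\Sigma^1_{n+2}$-formula $\psi(v)$ with real parameters. By (T3) there is $\alpha$ such that $\sigma^+=\sigma_{\alpha+1}$ is a $\psi$-successor of $\sigma=\sigma_\alpha$. We keep the notation of Section \ref{sec:cases}. By Lemma \ref{lift}, all finite restrictions of $\sigma_\beta$, for $\beta\ge\alpha$, are $\sigma$-allowable.

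\begin{lemma}\label{stable}
If $\psi$ is stable over $\sigma$, then $A$ is $\bP{n+2}$ in $W$.
\end{lemma}
\begin{proof}
Let $c$ be the node added in $\sigma^+$. We show that in $W$
\[x\notin A\iff\exists t\,(\pa(t)=c\wedge\lab(t)=x\wedge\Phi_{n-1}(t)).\]
This suffices, as the right hand side is $\Sigma^1_{n+2}(c)$.

Let $x\notin A$. By Lemma \ref{truth} there is $\beta>\alpha$ such that $\sigma_\beta$ excludes $\psi(x)$ and the task (T2) for $n-1,c,x$ is presented at stage $\beta$. By stability, applied to $\tau=\sigma_\beta\res(n+1)$, no $\sigma$-allowable $n$-state extending $\sigma_\beta\res n$ guarantees $\psi(x)$. So $\sigma_\beta\res n$ secures $\delta_x$. By Lemma \ref{addnode} the task can be fulfilled. Thus some child $t$ of $c$ with label $x$ is sealed at height $n-1$ in $\sigma_{\beta+1}$, and $\Phi_{n-1}(t)$ holds by Lemma \ref{marks}.

Conversely let $t$ witness the right hand side. By Lemma \ref{marks}, for all sufficiently large $\beta$ we have $t\in M_{n-1}^\beta$ and $x\in N_\beta$. By (E3), the only pair in $R_n^\beta$ with first entry $t$ is $(t,\delta_x)$. So $\sigma_\beta\res n$ secures $\delta_x$ by (S3). As $\sigma_\beta\res n$ is itself $\sigma$-allowable, it does not guarantee $\psi(x)$. By Lemma \ref{truth}, $x\notin A$.
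\end{proof}

\begin{lemma}\label{unstable}
If $\psi$ is unstable over $\sigma$, then in $W$ the map $z\mapsto x_z$ is a continuous injection which reduces $U$ to $A$.
\end{lemma}
\begin{proof}
Let $z\in W\cap2^\omega$, and consider stages $\beta>\alpha$ with $z\in N_\beta$. Since $\sigma^+\res n=\sigma^*\res n$, Lemma \ref{perfect}(4) gives
\[\tau_z\res n\sqsubseteq\sigma_\beta\res n .\]

Assume first that $z\notin U$. Then no $\sigma_\beta$ guarantees $\upsilon(z)$, so $\sigma_\beta\res n$ does not secure $\gamma_z$. Let $t\in M_{n-1}^\beta$ with $\pa(t)\in M_n^z$. There is a pair $(t,\gamma)\in R_n^\beta$ such that $\sigma_\beta\res n$ secures $\gamma$. By (E3) this pair lies in $R_n^{\sigma^+}$. Since $M_n^y\cap M_n^z=M_n^\sigma$ for $y\ne z$, it either lies in $R_n^z$ or equals $(t,\gamma_z)$, and the latter is impossible. Thus $\sigma_\beta\res n$ is $\tau_z$-allowable. As $\tau_z$ excludes $\psi(x_z)$, the state $\sigma_\beta$ does not guarantee $\psi(x_z)$. This holds for all large $\beta$, so $x_z\notin A$ by Lemma \ref{truth}.

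Now assume that $z\in U$, and let $\beta$ be so large that $\sigma_\beta$ guarantees $\upsilon(z)$. By $(\ast)$ there is a $\sigma$-allowable $n$-state $\rho\sqsupseteq\tau_z\res n$ which guarantees $\psi(x_z)$. This is a statement about $\rho$ with parameters in $N_z$, and $N_\rho$ is a generic extension of $N_z$. Applying transfer over $N_z$, and choosing the new filter generic over $N_\beta$, we may assume that $N_\rho$ and $N_\beta$ are independent over $N_z$. By Lemma \ref{amalgam},
\[\rho'=(\sigma_\beta\res n)\vee\rho\]
is an $n$-state extending both $\sigma_\beta\res n$ and $\rho$. So it guarantees $\psi(x_z)$ and secures $\gamma_z$.

We check that $\rho'$ obeys $(M_n^\beta,R_n^\beta)$. For the nodes of $M_{n-1}^\beta$ this follows from (S3) for $\sigma_\beta$. So let $t\in M_{n-1}^\rho$ with $\pa(t)\in M_n^\beta$. By (E2) for $\sigma^+\sqsubseteq\sigma_\beta$ and Lemma \ref{perfect}(3), every node of $M_n^\beta\setminus M_n^z$ lies in a compact set which is coded in $N_\beta$ and fresh over $N_z$. By Lemma \ref{fresh}(3) such a set is fresh over $N_\rho$. As $\pa(t)$ is $N_\rho$-bounded, we conclude that $\pa(t)\in M_n^z$. If $\pa(t)\in M_n^\sigma$, then the $\sigma$-allowability of $\rho$ provides a pair $(t,\gamma)\in R_n^\sigma\subseteq R_n^\beta$ such that $\rho$, and hence $\rho'$, secures $\gamma$. Otherwise $(t,\gamma_z)\in R_n^\beta$ is as required.

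So $\rho'$ is $\sigma_\beta$-allowable, and $\sigma_\beta$ does not exclude $\psi(x_z)$. This holds for all large $\beta$, so $x_z\in A$ by Lemma \ref{truth}.

Thus $z\mapsto x_z$ reduces $U$ to $A$. In particular it is not constant, so it is a continuous injection by Lemma \ref{perfect}(1).
\end{proof}

\begin{proof}[Proof of the Theorem]
Work in $W$, let $n\in J$ and let $A$ be a true $\bS{n+2}$-set. By Lemma \ref{stable} we are in the unstable case. By Lemma \ref{unstable} and the choice of $U$, every $\bS{n+2}$-set is reduced to $A$ by a continuous injection. In particular the dichotomy holds.

If $B$ is another true $\bS{n+2}$-set, we get continuous injections $f,g:\omega^\omega\to\omega^\omega$ with $A=f^{-1}(B)$ and $B=g^{-1}(A)$. Injective continuous images of Borel sets are Borel, so the Schr\"oder--Bernstein construction applied to $f$ and $g$ yields a Borel automorphism of $\omega^\omega$ (see \cite[Section 15]{Kechris}). At each point it agrees with $f$ or with $g^{-1}$. Hence it maps $A$ onto $B$.
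\end{proof}

The assumption that $I$ has no consecutive elements was used only once, to see that the state built in the unstable case is $\sigma$-allowable. We do not know whether the dichotomy can hold at two consecutive levels without large cardinals. Our method also says nothing about $n=2$, since $\Sigma^1_2$-statements cannot be changed by forcing.

\end{document}
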